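# On the Onset of Self-Propulsion by Symmetric Reciprocal Oscillations in a Viscous Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body $\mathscr B$ is free to translate in a Navier–Stokes liquid occupying the rest of space, and is driven only by a prescribed time-periodic deformation. Suppose that the deformation is reciprocal, that is, even in time, and that it is symmetric about a plane at every instant. Experiments and computations indicate that such a body may nevertheless swim across that plane once the frequency passes a threshold, as Childress and Dudley proposed. We prove that this phenomenon occurs. For every smooth mirror-symmetric body, the ball included, we construct a symmetric reciprocal deformation of arbitrarily small amplitude with the following properties. At small Reynolds number it produces no net motion. At a critical Reynolds number, periodic solutions bifurcate in which $\mathscr B$ travels across its plane of symmetry, in either direction. Just above the critical value, the symmetric flow is linearly unstable.

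**AMS codes.** 76D05, 35B10, 35B32, 76Z10.

## 1. Introduction

A flat wing that is only moved up and down has no reason to prefer one edge to the other. Yet, if it is moved fast enough, it flies forward. This raises the following question.

> *Can a body swim by a stroke that distinguishes neither front from back nor past from future?*

Two symmetry arguments suggest that it cannot. The first is Purcell's scallop theorem [23, 17]: without inertia, a reciprocal stroke gives no net motion. The second allows for inertia. If body and stroke are symmetric about a plane, the mirror image of a solution is again a solution. Hence a uniquely determined motion has no velocity across the plane.

Asymptotic calculations show that the first obstruction can disappear at any positive Reynolds number when the swimmer is asymmetric [20, 7]. For symmetric reciprocal flappers, Childress and Dudley [4] proposed that locomotion arises through a bifurcation at a finite frequency Reynolds number. The transition was observed by Vandenberghe, Zhang and Childress [25] and computed by Alben and Shelley [1]. See also [5] for a numerical study of a steady symmetric squirmer, and [21] for a perturbative calculation that finds no such transition for near-spheres at low Reynolds number.

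The rigorous theory of self-propulsion in a Navier–Stokes liquid goes back to Galdi [10]; see [13, 22] for later results on rigid bodies. The work closest to ours is that of Galdi, Muha and Radošević [14]. They consider a translating body under a periodic deformation of small amplitude $\delta$, and obtain its mean velocity at order $\delta^2$ from an explicit thrust vector. Simulations of oscillation-induced propulsion are reported in [8].

In these rigorous results, propulsion is detected by expanding about rest, and the thrust is a function of the data. It therefore inherits their symmetries and cannot reveal the transition just described. To our knowledge, that transition has not been proved to occur for any body or stroke.

We prove it here, in the model of [14]. Let $\lambda$ be the frequency Reynolds number. Theorem 8.1 states that **every** smooth body symmetric about $\{x_3=0\}$ admits a symmetric reciprocal stroke with the following properties.

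- For every $\lambda$ there is a symmetric periodic solution with no net motion. For small $\lambda$ it is the only solution satisfying the energy inequality.
- At a critical value $\lambda_*$, swimming solutions bifurcate from it. For every small $c\neq0$ there is one with mean velocity $c\,e_3+o(c)$, at a Reynolds number $\lambda_c\to\lambda_*$.
- Just above $\lambda_*$, the symmetric solution has an exponentially growing antisymmetric mode.

In particular, the same stroke, performed at the same frequency in the same liquid, can leave the body in place, drive it forward, or drive it backward.

The proof has four steps.

1. We consider strokes in which the surface follows an irrotational flow, as in the small-amplitude theory of [9]. That flow is an exact solution for every $\lambda$. In its Lagrangian coordinates (cf. [18]), the equations for a perturbation involve the particle map but not its time derivative.
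2. We replace the particle map by a model that stirs the liquid back and forth in two balls far from the body. The linearized equations then contain a vortex force of Craik–Leibovich type [6]. Using the $\alpha$-effect of dynamo theory [3, 24], we show that the drag in the direction $e_3$ changes sign as $\lambda$ increases.
3. We approximate the model map by the flow of a symmetric irrotational field that is odd in time. This combines Calderón's harmonic exponentials [2] with rapid oscillations that generate Lie brackets [19]. Potential flows were used to steer fluid particles in [15].
4. We turn the change of sign into a bifurcation by a degree argument of Krasnosel'skii type [26].

Two difficulties deserve mention. In Step 3 the velocities diverge although the particle maps converge, so the drag must be shown to depend continuously on the map alone. We do this by duality. In Step 4 the domain is unbounded and the basic mean velocity is zero, so the nonlinearity is not bounded on the natural space. We therefore compute the degree on Galerkin spaces, with estimates independent of the dimension.

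Sections 2 and 3 contain the formulation and the notation. Steps 1–3 occupy Sections 4–6. Section 7 treats the linearized problem, and Section 8 contains the main theorem.

## 2. Formulation of the Problem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Sigma$ and connected exterior $\mathcal E$. Let $\varrho>0$ be the smooth density of $\mathscr B$ relative to that of the liquid, and let $m=\int_\Omega\varrho$. With $P=\operatorname{diag}(1,1,-1)$, we assume
$$P\Omega=\Omega,\qquad \varrho\circ P=\varrho .$$
Since $\Omega$ is connected, it meets the plane $\{x_3=0\}$, and we place the origin in $\Omega$.

We scale length by a size $a$ of the body and time by the inverse frequency $\omega^{-1}$. We set $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\lambda=\omega a^2/\nu$, where $\nu$ is the kinematic viscosity.

A *stroke* is a smooth map $\chi:\overline\Omega\times\mathbb T\to\mathbb R^3$ such that each $\chi(\cdot,t)$ is an embedding and $\chi(\cdot,0)=\mathrm{id}$. It is *reciprocal* if $\chi(x,-t)=\chi(x,t)$, and *symmetric* if $\chi(Px,t)=P\chi(x,t)$.

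Put $\Omega(t)=\chi(\Omega,t)$ and $v_*=\partial_t\chi\circ\chi^{-1}$. Let $\Sigma(t)$ be the boundary of $\Omega(t)$, $\mathcal E(t)$ its exterior, and $n$ the unit normal pointing into the liquid.

As in [14], the body translates freely and is prevented from rotating. Let $\xi(t)$ be the unknown velocity of the frame in which the stroke is described. The equations of motion are
$$
\begin{gathered}
\lambda\big(\partial_tv+(v-\xi)\cdot\nabla v\big)=\operatorname{div}\mathsf T(v,p),\qquad \operatorname{div}v=0\quad\text{in }\mathcal E(t),\\
v=v_*+\xi\quad\text{on }\Sigma(t),\qquad
\lambda\frac{d}{dt}\Big(m\xi+\int_\Omega\varrho\,\partial_t\chi\Big)=\int_{\Sigma(t)}\mathsf T(v,p)n,
\end{gathered}\tag{2.1}
$$
where $\mathsf T(v,p)=\nabla v+(\nabla v)^\top-pI$.

By a *solution* we mean a $2\pi$-periodic strong solution. Precisely, $\xi\in H^1(\mathbb T)$; the fields $\partial_tv$, $\nabla^2v$, $\nabla p$ are square integrable on bounded parts of the space-time domain; and
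$$\int_{\mathbb T}\big(\|v\|_6^2+\|\nabla v\|_2^2\big)\,dt<\infty .$$

A bar denotes the average over $\mathbb T$. The center of mass advances by $2\pi\bar\xi$ in each period, so $\mathscr B$ self-propels exactly when $\bar\xi\ne0$.

The mirror image of a vector field $u$ is $Pu(P\,\cdot)$. We call $u$ *symmetric* if its mirror image is $u$, and *antisymmetric* if it is $-u$.

## 3. Notation and Function Spaces

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\mathbb R^3)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let
$$V=\{u\in L^6(\mathbb R^3):\ \nabla u\in L^2,\ \operatorname{div}u=0,\ u=\hat u\text{ in }\Omega\text{ for some }\hat u\in\mathbb R^3\},$$
with norm $\|\nabla u\|_2$. We set
$$u^\circ=u-\hat u,\qquad \langle u,\psi\rangle=m\,\hat u\cdot\hat\psi+\int_{\mathcal E}u\cdot\psi,\qquad |u|_w=\|\langle x\rangle^{-5/4}u\|_2 .$$

The space $\mathcal C=V\cap C_0^\infty(\mathbb R^3)$ is dense in $V$, and in $V\cap L^2$ with the $H^1$ norm; see [11] and [12, Chapter III]. By the Hardy inequality and Rellich's theorem, bounded subsets of $V$ are precompact for $|\cdot|_w$. Moreover,
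$$|\hat u|+\|\langle x\rangle^{-2}u^\circ\|_2+\|\langle x\rangle^{-3}u\|_1\le C|u|_w\le C\|\nabla u\|_2.\tag{3.1}$$

For time-periodic fields, $\|u\|_w^2$ denotes the average of $|u|_w^2$, and $\xi(u)$ denotes the average of $\hat u$. We use the following Hilbert spaces, with their natural norms:
$$
\begin{aligned}
\mathcal U&=\{u\in L^2(\mathbb T;V):\ u-\bar u\in L^2(\mathbb T\times\mathbb R^3)\},\\
\mathcal X&=\{u\in H^1(\mathbb T;V):\ \partial_tu\in L^2(\mathbb T\times\mathbb R^3)\},\\
\mathcal W&=\{\psi\in L^2(\mathbb T;V):\ \partial_t\psi\in L^2(\mathbb T\times\mathbb R^3),\ \nabla^2\psi\in L^2(\mathbb T\times\mathcal E)\},\\
L^2_*&=\{g:\ \langle x\rangle^{5/4}g\in L^2(\mathbb T\times\mathbb R^3)\}.
\end{aligned}
$$
Both $\mathcal X$ and $\mathcal W$ are contained in $\mathcal U$. Bounded subsets of $\mathcal X$ are precompact for $\|\cdot\|_w$.

We need two classical facts about the exterior Stokes problem; see [12, Chapter V] and [16]. First, if $z\in V$ solves the Stokes equations in $\mathcal E$ with force $F\in L^2$, then
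$$\|\nabla^2z\|_{L^2(\mathcal E)}\le C(\|F\|_2+\|\nabla z\|_2).\tag{3.2}$$
Second, the unforced Stokes flow that equals $b$ on $\Sigma$ and vanishes at infinity is bounded by $C\|b\|_{C^2(\Sigma)}/|x|$.

Let $H_\zeta\in V$ be this flow when $b$ is a constant $\zeta$. There is a smooth traction $\tau_\zeta$ such that
$$(\nabla H_\zeta,\nabla z)=\int_\Sigma\tau_\zeta\cdot z,\qquad \int_\Sigma\tau_\zeta=\mathbb M_0\zeta,\tag{3.3}$$
for every solenoidal $z\in L^6(\mathbb R^3)$ with $\nabla z\in L^2$. The resistance matrix $\mathbb M_0$ is symmetric and positive definite.

## 4. Irrotational Strokes and the Problem in the Reference Configuration

Set
$$\|Y\|_{(\ell)}=\sum_{j\le\ell}\sup_x\langle x\rangle^{2+j}|\nabla^jY(x)| .$$
An *admissible path* is a smooth periodic family $X(\cdot,t)$ of volume-preserving diffeomorphisms of $\overline{\mathcal E}$ onto closed exterior domains, such that $X(\cdot,0)=\mathrm{id}$ and $\|\partial_t^i(X-\mathrm{id})\|_{(3)}$ is bounded for $i\le2$.

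**Definition 4.1.** A stroke with $0\in\Omega(t)$ for all $t$ is *irrotational* if there is a smooth periodic function $\varphi(x,t)$, harmonic in $x\neq0$ and vanishing at infinity, with the following properties. The flow $X$ of $v_0=\nabla\varphi$ is an admissible path, $\chi=X$ on $\Sigma$, and
$$\int_\Omega\varrho\,\partial_t\chi=\int_{\Sigma(t)}\varphi\,n.\tag{4.1}$$

**Lemma 4.1.** *For an irrotational stroke and every $\lambda>0$, problem (2.1) has the solution*
$$v=v_0,\qquad p=-\lambda\big(\partial_t\varphi+\tfrac12|v_0|^2\big),\qquad \xi=0 .$$

*Proof.* Only the last equation in (2.1) needs checking. The tensors $\nabla^2\varphi$ and $v_0\otimes v_0-\frac12|v_0|^2I$ are divergence free and $O(|x|^{-3})$. Their fluxes through $\Sigma(t)$ therefore vanish, and
$$\int_{\Sigma(t)}\mathsf Tn=\lambda\int_{\Sigma(t)}\big(\partial_t\varphi\,n+(v_0\cdot n)\nabla\varphi\big)=\lambda\frac d{dt}\int_{\Sigma(t)}\varphi\,n .$$
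Now use (4.1). $\square$

Write a general solution as $v=v_0+\tilde u$, and put $\tilde u^\circ=\tilde u-\xi$. Then (2.1) becomes
$$
\begin{gathered}
\lambda\big(\partial_t\tilde u+v_0\cdot\nabla\tilde u+\tilde u^\circ\cdot\nabla v_0+\tilde u^\circ\cdot\nabla\tilde u\big)=\operatorname{div}\mathsf T(\tilde u,\tilde p),\qquad\operatorname{div}\tilde u=0,\\
\tilde u=\xi\ \text{ on }\Sigma(t),\qquad\lambda m\dot\xi=\int_{\Sigma(t)}\mathsf T(\tilde u,\tilde p)n .
\end{gathered}\tag{4.2}
$$
The associated *energy inequality* is
$$\int_{\mathbb T}\int_{\mathcal E(t)}\Big(|\nabla\tilde u|^2+\lambda(\tilde u^\circ\cdot\nabla v_0)\cdot\tilde u\Big)\le0.\tag{4.3}$$
Testing (4.2) with $\tilde u$ gives equality whenever the flux at infinity vanishes.

**Lemma 4.2.** *For an irrotational stroke there is $\lambda_0>0$ such that, if $\lambda<\lambda_0$, the only solution satisfying (4.3) is $v=v_0$, $\xi=0$.*

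*Proof.* Since $|\nabla v_0|\le C\langle x\rangle^{-3}$, inequality (3.1) on $\mathcal E(t)$ bounds the integral of the second term in (4.3) by $C\lambda$ times that of the first. $\square$

Now let $X$ be any admissible path, and let $I+K$ be its Jacobian matrix. To $u\in V$ we associate the field $\tilde u$ defined by
$$\tilde u\circ X=u+Ku^\circ\quad\text{in }\mathcal E,\tag{4.4}$$
and equal to $\hat u$ outside $X(\mathcal E,t)$. Thus $\tilde u^\circ$ is the push-forward of $u^\circ$. The map $u\mapsto\tilde u$ is an isomorphism of $V$, and of $V\cap L^2$, onto the corresponding spaces for the deformed domain. Define
$$
\begin{aligned}
\mathfrak b_t(u,\psi)&=\int_{\mathcal E}\big(u\cdot K\psi^\circ+Ku^\circ\cdot\psi+Ku^\circ\cdot K\psi^\circ\big),\qquad\mathfrak m_t=\langle\cdot,\cdot\rangle+\mathfrak b_t,\\
\mathfrak a_t(u,\psi)&=(\nabla\tilde u,\nabla\tilde\psi),\\
\mathfrak n_t(u,z,\psi)&=\int_{\mathcal E}\big(u^\circ\cdot\nabla(z+Kz^\circ)\big)\cdot(\psi+K\psi^\circ).
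\end{aligned}
$$
From (3.1), the Sobolev inequality and $K=O(\langle x\rangle^{-3})$, we obtain for $i\le2$
$$
\begin{gathered}
|\partial_t^i\mathfrak b_t(u,\psi)|\le C|u|_w|\psi|_w,\qquad|\partial_t^i\mathfrak a_t(u,\psi)|\le C\|\nabla u\|_2\|\nabla\psi\|_2,\\
|\partial_t^i\mathfrak n_t(u,z,\psi)|\le C\|\nabla u\|_2\|\nabla z\|_2\|\psi\|_{H^1},\\
\mathfrak a_t(u,u)\ge C^{-1}\|\nabla u\|_2^2,\qquad\mathfrak m_t(u,u)\ge C^{-1}\|u\|_2^2 .
\end{gathered}\tag{4.5}
$$
Also, $\mathfrak n_t(u,u,u)=0$ for $u\in\mathcal C$, because $u^\circ$ is solenoidal and vanishes on $\Sigma$. Finally, set
$$\mathfrak B^X(u,\psi)=\frac1{2\pi}\int_{\mathbb T}\Big(\mathfrak a_t(u,\psi)-\lambda\langle u-\bar u,\partial_t\psi\rangle-\lambda\mathfrak b_t(u,\partial_t\psi)\Big)dt .$$

**Lemma 4.3.** *Let $X$ be the path of an irrotational stroke. Suppose that $u\in\mathcal X$ satisfies*
$$\mathfrak B^X(u,\psi)+\lambda\,\overline{\mathfrak n_t(u,u,\psi)}=0\tag{4.6}$$
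*for all trigonometric polynomials $\psi$ with coefficients in a dense subspace of $V\cap L^2$. Then $v=v_0+\tilde u$, $\xi=\hat u$ is a solution of (2.1), with a suitable pressure.*

*Proof.* By (4.5), for almost every $t$ and all $\psi\in V\cap L^2$,
$$\lambda\big[\mathfrak m_t(\partial_tu,\psi)+(\partial_t\mathfrak b_t)(u,\psi)\big]+\mathfrak a_t(u,\psi)+\lambda\mathfrak n_t(u,u,\psi)=0 .$$
Since $(\partial_t+v_0\cdot\nabla)\tilde\psi=\tilde\psi^\circ\cdot\nabla v_0$, the bracket equals
$$m\dot\xi\cdot\hat\psi+\int_{\mathcal E(t)}\Big((\partial_t\tilde u+v_0\cdot\nabla\tilde u)\cdot\tilde\psi+(\tilde\psi^\circ\cdot\nabla v_0)\cdot\tilde u\Big).$$
The matrix $\nabla v_0$ is symmetric. Hence
$$
\begin{aligned}
\int_{\mathcal E(t)}\Big((\tilde\psi^\circ\cdot\nabla v_0)\cdot\tilde u-(\tilde u^\circ\cdot\nabla v_0)\cdot\tilde\psi\Big)
&=\int_{\mathcal E(t)}\operatorname{div}\big((\hat u\cdot v_0)\tilde\psi-(\hat\psi\cdot v_0)\tilde u\big)\\
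&=(\hat u\times\hat\psi)\cdot\int_{\Sigma(t)}n\times\nabla\varphi=0 .
\end{aligned}
$$
This gives the weak form of (4.2).

Since $u\in L^\infty(\mathbb T;V)$, the term $\tilde u^\circ\cdot\nabla\tilde u$ is bounded in $L^{3/2}_{\rm loc}$. The other inertial terms lie in $L^2_tL^2_{\rm loc}$. Local Stokes regularity up to the boundary [12, Chapter IV] gives $\nabla\tilde u\in L^2_tL^3_{\rm loc}$. Hence $\tilde u^\circ\cdot\nabla\tilde u\in L^2_tL^2_{\rm loc}$, and a second application shows that the solution is strong. $\square$

The next estimate involves no time derivative of the paths. This is what makes the approximation in Section 6 useful.

**Lemma 4.4.** *Fix an admissible path $Y$. If $X$ is admissible and $d=\sup_t\|X-Y\|_{(3)}\le1$, then*
$$|\mathfrak B^X(u,\psi)-\mathfrak B^Y(u,\psi)|\le C(1+\lambda)\,d\,\|u\|_w\|\psi\|_{\mathcal W}\qquad(u\in\mathcal U,\ \psi\in\mathcal W),$$
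*with $C$ independent of $X$.*

*Proof.* The difference of the forms $\mathfrak b_t(u,\partial_t\psi)$ is at most $Cd\,|u|_w\|\partial_t\psi\|_2$. Next,
$$\mathfrak a_t(u,\psi)=\int_{\mathcal E}g^{ij}\,\partial_i\big((I+K)u^\circ\big)\cdot\partial_j\big((I+K)\psi^\circ\big),$$
where $(g^{ij})$ is the inverse of $(I+K)^\top(I+K)$. In the difference of the two forms, integrate by parts to remove the derivative from $u^\circ$, which vanishes on $\Sigma$. The result is bounded by
$$Cd\int_{\mathcal E}|u^\circ|\Big(\langle x\rangle^{-3}|\nabla^2\psi|+\langle x\rangle^{-4}|\nabla\psi|+\langle x\rangle^{-5}|\psi^\circ|\Big).$$
Now apply (3.1). $\square$

## 5. A Model Problem with Negative Drag

We introduce a path that fixes the body and stirs two distant balls. It depends on a large number $L$ and a small number $\eta$. Let
$$e=\frac{e_1+e_3}{\sqrt2},\qquad x_0=L(1,1,1),\qquad B=B_1(x_0),\qquad\beta(x)=L\beta_0(x-x_0),$$
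where $\beta_0\in C_0^\infty(B_1(0))$ is real and $\int\beta_0^2=48\sqrt3\,\pi$.

Choose a positively oriented orthonormal basis $(e',e'',e)$, and put $h(s)=e'\cos s+e''\sin s$. Let $w\in C_0^\infty(B\cup PB)$ be the symmetric field given on $B$ by
$$w=\eta^{9/2}\operatorname{curl}\big(\beta\,h(e\cdot x/\eta)\big),$$
and set $Z(x,t)=\sin t\;\Delta w(x)$. Since $e\times h'=-h$, we have on $B$
$$Z=\eta^{3/2}\sin t\,\big(\beta\,h(e\cdot x/\eta)+O(\eta)\big).\tag{5.1}$$

For $\theta\in[0,1]$, the flow $X^\theta$ of $\theta Z$ is an admissible path. We write $\mathfrak B^\theta$ for its form, and we put
$$\lambda=\frac r{\eta^2},\qquad r\in[\tfrac12,2],\qquad\mu=\frac{2r^2}{1+r^2}\in[\tfrac25,\tfrac85],\qquad Q=\operatorname{diag}(-1,0,1).$$

**Proposition 5.1.** *Given $\varepsilon>0$, one can choose $L$ and $\eta$ so that the following holds. For all $\theta$ and $r$ as above, there is a linear map*
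$$L^2_*\times\mathbb R^3\ni(g,\zeta)\mapsto(z,\kappa^*)\in\mathcal W\times\mathbb R^3,$$
*uniformly bounded and real analytic in $\lambda$, such that*
$$\xi(z)=\zeta,\qquad\mathfrak B^\theta(u,z)=\overline{(g,u)}+\kappa^*\cdot\xi(u)\quad\text{for all }u\in\mathcal U.\tag{5.2}$$
*If $g=0$, then*
$$|\kappa^*-\mathbb M_0(I-\theta^2\mu Q)\zeta|\le\varepsilon|\zeta|.\tag{5.3}$$

*Proof.* **Step 1: Reduction to an equation on the two balls.** For $X^\theta$, the substitution (4.4) changes fields only in $B\cup PB$. It is an isomorphism of $\mathcal U$ and of $\mathcal W$. It preserves $\xi(\cdot)$, and it replaces $\|\cdot\|_w$ by an equivalent norm. Also,
$$\partial_t\tilde z=\widetilde{\partial_tz}-\operatorname{curl}(\tilde z^\circ\times\theta Z).$$
Dropping the tildes, it therefore suffices to prove the proposition for the form
$$\mathfrak B^0(u,z)-\lambda\theta\,\overline{(u,\operatorname{curl}(z^\circ\times Z))}.$$

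Define $Gg=\sum_jz_je^{ijt}$ mode by mode. For $j\neq0$, the Lax–Milgram lemma gives $z_j\in V\cap L^2$ with
$$-i\lambda j\langle z_j,u\rangle+(\nabla z_j,\nabla u)=(g_j,u)\qquad\text{for all real }u\in V\cap L^2 .$$
For $j=0$, we solve the same equation in the space $\{u\in V:\hat u=0\}$.

Testing with the conjugate of $z_j$ gives $\lambda|j|\,\|z_j\|_2\le C\|g_j\|_2$. Together with (3.2), this shows that $G:L^2_*\to\mathcal W$ is bounded. The same definition applies to $g=\operatorname{curl}f$, with $f\in L^2$ of compact support in $\mathcal E$. In that case
$$\lambda|j|\,\|z_j\|_2^2+\|\nabla z_j\|_2^2\le C\|f_j\|_2^2.\tag{5.4}$$
These bounds persist for complex $\lambda$ with $|\arg\lambda|\le\pi/4$, so $G$ is analytic in $\lambda$. By (3.3),
$$\mathfrak B^0(u,H_\zeta)=\mathbb M_0\zeta\cdot\xi(u),\qquad\mathfrak B^0(u,Gg)=\overline{(g,u-H_{\xi(u)})}.$$

Fix $\vartheta\in C_0^\infty(\mathcal E)$ equal to $1$ near $\overline{B\cup PB}$, and set
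$$\mathcal Zy=\lambda\theta\,y\times Z,\qquad\mathcal Tf=\vartheta\,(G\operatorname{curl}f)^\circ .$$
Suppose that $y$ solves
$$y-\mathcal T\mathcal Zy=y_0:=\vartheta\,(H_\zeta+Gg)^\circ,\tag{5.5}$$
and that $f=\mathcal Zy$ has $\operatorname{curl}f\in L^2$. Then $z=H_\zeta+G(g+\operatorname{curl}f)$ satisfies $\vartheta z^\circ=y$. It solves (5.2), with $\kappa^*$ given by
$$\kappa^*\cdot\xi=\mathbb M_0\zeta\cdot\xi-(\bar g+\operatorname{curl}\bar f,H_\xi)\qquad\text{for all }\xi\in\mathbb R^3.\tag{5.6}$$

**Step 2: The principal part of $\mathcal T$.** In Steps 2 and 3, constants may depend on $L$, but not on $\eta$, $r$ or $\theta$. For a frequency $\gamma=(j,k)\in\mathbb Z\times\mathbb R^3$, put
$$[\gamma]=(1+\lambda|j|+|k|^2)^{1/2},\qquad\mathfrak s(\gamma)=\frac{ik\times}{1-i\lambda j+|k|^2}.$$
Let $\mathcal H^s$ be the space of fields on $\mathbb T\times\mathbb R^3$ whose Fourier transform, multiplied by $[\gamma]^s$, is square integrable. Denote its norm by $\|\cdot\|_{[s]}$. Multiplication by a function in $C_0^\infty(\mathbb R^3)$ is bounded on $\mathcal H^s$, uniformly in $\lambda$.

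Let $f\in L^2$ be supported in $\overline{B\cup PB}$, and put $A=(1-\lambda\partial_t-\Delta)^{-1}f$. Then
$$(-\lambda\partial_t-\Delta)(\vartheta A)=f-f_1,\qquad f_1=\vartheta A+2\nabla\vartheta\cdot\nabla A+A\Delta\vartheta,$$
and $\|A\|_{[1]}+\|f_1\|_{[0]}\le C\|f\|_{[-1]}$. Hence
$$G\operatorname{curl}f=\operatorname{curl}(\vartheta A)+G\operatorname{curl}f_1 .$$
Applying (5.4) to the last term, we obtain
$$\mathcal Tf=\vartheta^2\mathfrak s(D)f+\mathcal T_1f,\qquad\|\mathcal T_1f\|_{[1]}\le C\|f\|_{[-1]}.\tag{5.7}$$
In particular, $\|\mathcal Tf\|_{[s+1]}\le C\|f\|_{[s]}$ for $-1\le s\le0$.

**Step 3: Averaging.** For $\nu=(j,k)$, write $E_\nu=e^{i(jt+k\cdot x)}$. We claim that, if $[\nu]\ge1/(2\eta)$,
$$\|E_\nu y\|_{[-1]}\le C\eta^{3/4}\|y\|_{[3/4]},\qquad\|E_\nu y\|_{[-1/4]}\le C\eta^{1/4}\|y\|_{[3/4]}.\tag{5.8}$$
Indeed, multiplication by $E_\nu$ shifts the frequency from $\gamma$ to $\gamma+\nu$, and $[\gamma]+[\gamma+\nu]\ge[\nu]$.

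If $\nu=(\pm1,k)$ with $|k|=1/\eta$, we also have
$$\|\mathfrak s(D)(E_\nu y)-E_\nu\mathfrak s(\nu)y\|_{[3/4]}\le C\eta^{3/4}\|y\|_{[3/4]}.\tag{5.9}$$
To see this, we bound the multiplier
$$[\gamma+\nu]^{3/4}\,|\mathfrak s(\gamma+\nu)-\mathfrak s(\nu)|\,[\gamma]^{-3/4}.$$

- If $[\gamma]\le1/(2\eta)$, the time frequency of $\gamma$ is zero, and $|\mathfrak s(\gamma+\nu)-\mathfrak s(\nu)|\le C\eta^2[\gamma]$. The multiplier is at most $C\eta$.
- Otherwise, $[\gamma+\nu]\le C[\gamma]$, and $|\mathfrak s(\gamma+\nu)-\mathfrak s(\nu)|\le C([\gamma+\nu]^{-1}+\eta)$. The multiplier is at most $C\eta^{3/4}$.

By the definition of $Z$,
$$\mathcal Z=\eta^{-1/2}\sum_\nu E_\nu c_\nu(x).$$
Here $\nu=(\pm1,\pm e/\eta)$ on $B$, and $\nu=(\pm1,\pm Pe/\eta)$ on $PB$. The matrices $c_\nu$ are supported in the corresponding ball, and all their derivatives are bounded uniformly. Introduce the corrector
$$\mathcal S=\eta^{-1/2}\sum_\nu E_\nu\,\mathfrak s(\nu)\,c_\nu(x).$$
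From (5.7)–(5.9),
$$\|\mathcal Zy\|_{[-1]}+\|\mathcal T\mathcal Zy-\mathcal Sy\|_{[3/4]}\le C\eta^{1/4}\|y\|_{[3/4]}.\tag{5.10}$$

We now compute $\mathcal{ZS}$. By (5.1) and $e\times(y\times h')=-(e\cdot y)h'$, we have on $B$
$$\mathcal Sy=-\theta r\eta^{1/2}\beta\,(e\cdot y)\,h'\,\frac{\sin t+r\cos t}{1+r^2}+O(\eta^{3/2})\,y .$$
Since $h\times h'=e$, the non-oscillating part of $\mathcal{ZS}$ is $\theta^2\mu\,\alpha+O(\eta)$, where
$$\alpha(x)=\tfrac14\beta(x)^2\,e\otimes e,\qquad\alpha(Px)=-P\alpha(x)P\qquad(x\in B).$$
The remaining terms of $\mathcal{ZS}$ are exponentials to which (5.8) applies, with uniformly smooth coefficients. Moreover, $\|\alpha(y-\bar y)\|_{[-1/4]}\le C\eta\|y\|_{[3/4]}$. Therefore
$$\|\mathcal{ZS}y-\theta^2\mu\,\alpha\bar y\|_{[-1/4]}\le C\eta^{1/4}\|y\|_{[3/4]}.\tag{5.11}$$
Combining (5.10) and (5.11) gives, in the operator norm of $\mathcal H^{3/4}$,
$$(I-\mathcal{TZ})(I+\mathcal S)=\mathcal A+O(\eta^{1/4}),\qquad\mathcal Ay:=y-\theta^2\mu\,\mathcal T(\alpha\bar y).\tag{5.12}$$

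**Step 4: The averaged equation.** The operator $\mathcal A$ is the identity on fields of zero average. On steady fields it does not depend on $\eta$.

For steady $f$, put
$$z^f(x)=\frac1{4\pi}\int\frac{f(x')\times(x-x')}{|x-x'|^3}\,dx',$$
so that $-\Delta z^f=\operatorname{curl}f$. In $\mathcal E$, the field $G\operatorname{curl}f$ equals $z^f$ minus the exterior Stokes flow with boundary value $z^f|_\Sigma$.

Let $y_e$ denote $e\cdot y$ on $B$, and $Pe\cdot y$ on $PB$. The field $f=\alpha y$ depends only on $y_e$, and $|\alpha|\le CL^2$. We claim that
$$\|(\mathcal T\alpha y)_e\|_{L^\infty(B\cup PB)}\le CL^{-1}\|y_e\|_{L^2(B\cup PB)},\tag{5.13}$$
with $C$ independent of $L$. By symmetry, it suffices to consider $x\in B$. There are three contributions.

- The part of $f$ supported in $B$ is parallel to $e$. It contributes nothing to $e\cdot z^f$.
- For $x'\in PB$, we have $x-x'=2Le_3+O(1)$, and the vectors $e$, $Pe$, $e_3$ are coplanar. The contribution of $PB$ therefore has kernel $O(L^2\cdot L^{-3})$.
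- Near $\Sigma$, the $C^2$ norm of $z^f$ is at most $C\|y_e\|_{L^2}$. The exterior Stokes correction is therefore at most $CL^{-1}\|y_e\|_{L^2}$ on $B$.

This proves (5.13). For large $L$, we can solve a steady equation $\mathcal Ay=y_0$ first for $y_e$, by a Neumann series, and then for $y$. Thus $\mathcal A$ is invertible on $\mathcal H^{3/4}$, uniformly in $\eta$, $r$ and $\theta$.

Now let $g=0$, so that $y_0=\vartheta(H_\zeta-\zeta)$, and let $y^0=\mathcal A^{-1}y_0$. By (5.13) and the decay of $H_\zeta$,
$$y^0_e=(-\zeta)_e+O(|\zeta|/L).$$
Put $f^0=\theta^2\mu\,\alpha y^0$. We have
$$\tfrac14\int\beta^2=12\sqrt3\,\pi L^2,\qquad|x_0|^3=3\sqrt3\,L^3,\qquad e\times x_0=\tfrac L{\sqrt2}(e_3-e_1).$$
Adding the contributions of the two balls, we find on $\Sigma$
$$
\begin{aligned}
z^{f^0}&=\frac{\theta^2\mu}2\Big((\zeta_1+\zeta_3)(e_3-e_1)-(\zeta_1-\zeta_3)(e_3+e_1)\Big)+O(|\zeta|/L)\\
&=\theta^2\mu\,Q\zeta+O(|\zeta|/L).
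\end{aligned}
$$
By (3.3),
$$(\operatorname{curl}f^0,H_\xi)=\int_\Sigma\tau_\xi\cdot z^{f^0}=\theta^2\mu\,\mathbb M_0Q\zeta\cdot\xi+O(|\zeta||\xi|/L).\tag{5.14}$$
Fix $L$ so large that the last term is at most $\frac\varepsilon2|\zeta||\xi|$.

**Step 5: Conclusion.** For small $\eta$, the operator in (5.12) is invertible. Let $y_1$ be its inverse applied to $y_0$. Then $y=(I+\mathcal S)y_1\in\mathcal H^{3/4}$ solves (5.5).

Since $y_0\in\mathcal H^1$, equation (5.5) and (5.7) give $y\in\mathcal H^1$. Hence $\operatorname{curl}\mathcal Zy\in L^2$, and Step 1 applies. For fixed $\eta$, all the operators used are uniformly bounded and analytic in $\lambda$.

If $g=0$, then $\|y_1-y^0\|_{[3/4]}\le C\eta^{1/4}|\zeta|$. By (5.10) and (5.11),
$$\|\mathcal Zy-f^0\|_{[-1]}\le C\eta^{1/4}|\zeta| .$$
Since $H_\xi$ is smooth near the two balls, (5.6) and (5.14) yield (5.3) for small $\eta$. $\square$

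## 6. Construction of the Stroke

We now approximate the model path $X^1$ by the path of an irrotational stroke. Let $\mathscr H$ be the space of real functions that are harmonic in $\mathbb R^3\setminus\{0\}$, even in $x_3$, and vanish at infinity. For harmonic $\Phi$ and $\Psi$, put
$$W(\Phi,\Psi)=\Phi\nabla\Psi-\Psi\nabla\Phi .$$
Fix $r_0>0$ with $\overline{B_{2r_0}(0)}\subset\Omega$.

**Lemma 6.1.** *Let $w\in C_0^\infty(\mathcal E)$ be solenoidal and symmetric, and let $\ell\in\mathbb N$. There are finite sums*
$$w^\sharp=\tfrac12\sum_jW(\Phi_j,\Psi_j),\qquad\Phi_j,\Psi_j\in\mathscr H,$$
*for which $\sum_{i\le\ell}\sup_{|x|\ge r_0/2}\langle x\rangle^{4+i}|\nabla^i(w^\sharp-w)|$ is arbitrarily small.*

*Proof.* Let $x^*=x/|x|^2$, and define
$$\mathcal Kw(x)=|x|^{-4}\big(I-2|x|^{-2}x\otimes x\big)w(x^*).$$
Up to sign, this is the Piola transform of the inversion. It is an involution that preserves solenoidal fields and commutes with mirror reflection. If $\Phi=|x|^{-1}\Phi'(x^*)$ and $\Psi=|x|^{-1}\Psi'(x^*)$, then
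$$W(\Phi,\Psi)=\mathcal KW(\Phi',\Psi').$$
It therefore suffices to approximate $2\mathcal Kw$, in $C^\ell$ on a ball, by sums of fields $W(\Phi',\Psi')$. Here $\Phi'$ and $\Psi'$ must be real entire harmonic functions, even in $x_3$.

Riemann sums for the Fourier inversion formula approximate $2\mathcal Kw$ by finite sums of fields $b\,e^{ik\cdot x}$ with $b\cdot k=0$. We may choose the nodes so that $k_3\ne0$ and $(k_1,k_2)\ne0$. For such $k$, let
$$\zeta_\pm=\frac{i|k|^2}{2(k_1\pm ik_2)}(e_1\pm ie_2),\qquad\Phi'=e^{(ik-\zeta_\pm)\cdot x},\qquad\Psi'=e^{\zeta_\pm\cdot x}.$$
Both functions are harmonic, and
$$W(\Phi',\Psi')=(2\zeta_\pm-ik)e^{ik\cdot x}.$$
The two vectors $2\zeta_\pm-ik$ are orthogonal to $k$ and distinct, and they have the same nonzero third component. Hence they span $\{b\in\mathbb C^3:b\cdot k=0\}$.

Now average the approximation with its mirror image. Since $\Psi'$ does not depend on $x_3$, this merely replaces each $\Phi'$ by its even part. Taking real parts and using bilinearity completes the proof. $\square$

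**Proposition 6.1.** *For every $\ell\ge3$ and $\delta>0$, there is a symmetric, reciprocal, irrotational stroke $\chi$, whose path $X$ commutes with $P$, such that*
$$\sup_t\|X-X^1\|_{(\ell)}+\sup_t\|\chi-\mathrm{id}\|_{C^\ell(\overline\Omega)}<\delta .$$

*Proof.* Consider pairs $Y=(X,D)$, where $X$ is defined on $\{|x|\ge r_0\}$ with $\|X-\mathrm{id}\|_{(\ell)}<\infty$, and $D\in\mathbb R^3$. They form an affine Banach space. Extend $X^1$ by the identity, and let $\mathcal O$ be a small neighborhood of the curve $(X^1(\cdot,t),0)$.

Each $\Phi\in\mathscr H$ satisfies $\nabla^i\Phi=O(|x|^{-1-i})$ at infinity. It therefore defines a smooth vector field on $\mathcal O$, with bounded derivatives, by
$$F_\Phi(X,D)=\Big(\nabla\Phi\circ X,\ \int_{X(\Sigma)}\Phi\,n\Big).$$
The variation of $\int_S\Psi n$ under a displacement $b$ of $S$ is $\int_S(b\cdot n)\nabla\Psi$. Moreover, with $W=W(\Phi,\Psi)$,
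$$\Delta W=2(\nabla\Phi\cdot\nabla\nabla\Psi-\nabla\Psi\cdot\nabla\nabla\Phi),\qquad\operatorname{curl}W=2\nabla\Phi\times\nabla\Psi .$$
Consequently,
$$[F_\Phi,F_\Psi]:=F_\Psi'F_\Phi-F_\Phi'F_\Psi=\frac12\Big(\Delta W\circ X,\ \int_{X(\Sigma)}\operatorname{curl}W\times n\Big).$$
Apply Lemma 6.1, with $\ell+2$ derivatives, to the field $w$ of Section 5. Since $w$ vanishes near $\Sigma$, we can make $\sum_{j=1}^J[F_{\Phi_j},F_{\Psi_j}]$ as close as we wish to the Lipschitz field $(\Delta w\circ X,0)$, uniformly on $\mathcal O$.

Fix such $\Phi_j$ and $\Psi_j$. For a large integer $q$, put
$$\varphi(x,t)=\sum_{j=1}^J\sqrt{2qj}\,\Big(\sin(qjt)\,\Phi_j(x)-\sin t\,\cos(qjt)\,\Psi_j(x)\Big),\tag{6.1}$$
and solve $\dot Y=F_{\varphi(\cdot,t)}(Y)$ with $Y(0)=(\mathrm{id},0)$. Write this equation as $\dot Y=\sum_as_a(t)F_a(Y)$. We have $s_a=\dot S_a+O(q^{-1/2})$, where the $S_a$ are the functions
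$$-\sqrt{2/(qj)}\,\cos(qjt),\qquad-\sqrt{2/(qj)}\,\sin t\,\sin(qjt).$$
As long as $Y\in\mathcal O$ and $0\le t\le2\pi$, integration by parts gives
$$Y(t)-Y(0)=-\sum_{a,b}\int_0^tS_as_b\,(F_a'F_b)(Y)\,dt'+O(q^{-1/2}).$$

Each product $S_as_b$ is a combination, with bounded coefficients, of terms $(\sin t)^le^{iqj't}$ with $j'\in\mathbb Z$. Since $\dot Y=O(q^{1/2})$, another integration by parts shows that the terms with $j'\ne0$ contribute $O(q^{-1/2})$. Collecting the terms with $j'=0$, we obtain
$$Y(t)-Y(0)=\int_0^t\sin t'\,\sum_j[F_{\Phi_j},F_{\Psi_j}](Y)\,dt'+O(q^{-1/2}).$$
Gronwall's lemma now shows that $Y$ exists on $[0,2\pi]$ and is as close as we wish to $(X^1,0)$. For this we choose first the $\Phi_j,\Psi_j$, and then $q$.

The function $\varphi$ is odd about both $t=0$ and $t=\pi$. Hence $Y$ is even about both points, and is therefore **exactly** $2\pi$-periodic. The map $X$ is the flow of the solenoidal field $\nabla\varphi$, so it is an admissible path. Since $\varphi$ is even in $x_3$, the map $X$ commutes with $P$, and $PD=D$.

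It remains to define the stroke inside $\Omega$. Choose smooth radial functions $\vartheta_1$ and $\vartheta_2$ as follows. The first vanishes on $B_{r_0}(0)$ and equals $1$ outside $B_{2r_0}(0)$. The second is supported in $B_{r_0}(0)$, with $\int\varrho\vartheta_2=1$. Set
$$\chi=x+\vartheta_1(X-x)+\vartheta_2\Big(D-\int_\Omega\varrho\,\vartheta_1(X-x)\Big).$$
Because $X^1$ is the identity on $\overline\Omega$, the map $\chi$ is as close to the identity as we wish. It is symmetric and reciprocal, and it equals $X$ on $\Sigma$. Finally, $\int_\Omega\varrho(\chi-x)=D$, and differentiating this identity gives (4.1). $\square$

## 7. On the Linearized Problem

Fix $\varepsilon>0$ so small that every matrix within distance $2\varepsilon$ of $(I-\mu Q)\mathbb M_0$ has the following two properties.

- Its upper left $2\times2$ block has positive determinant, for all $\mu\in[\frac25,\frac85]$.
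- Its $(3,3)$ entry is positive if $\mu=\frac25$, and negative if $\mu=\frac85$.

Next fix $L$ and $\eta$ by Proposition 5.1, and put $\Lambda=[\frac12\eta^{-2},2\eta^{-2}]$. Finally, take a stroke from Proposition 6.1, and write $\mathfrak B=\mathfrak B^X$. We extend the family $\mathfrak B^\theta$ by
$$\mathfrak B^\theta=(2-\theta)\mathfrak B^1+(\theta-1)\mathfrak B,\qquad\theta\in[1,2].$$
For all $\theta\in[0,2]$, the corresponding forms $\mathfrak a_t$, $\mathfrak b_t$ and $\mathfrak m_t$ satisfy (4.5) uniformly. They are also invariant under mirror reflection.

**Proposition 7.1.** *Let $\delta$ in Proposition 6.1 be sufficiently small. Let $\theta\in[0,2]$ and $\lambda\in\Lambda$, and suppose that $u\in\mathcal U$ and $\kappa\in\mathbb R^3$ satisfy*
$$\mathfrak B^\theta(u,\psi)=\kappa\cdot\xi(\psi)\quad\text{for all }\psi\in\mathcal W.\tag{7.1}$$
*Then $\|u\|_w\le C|\xi(u)|$. For $\theta=2$, we have $\kappa=\mathbb M(\lambda)\xi(u)$, where the matrix $\mathbb M(\lambda)$ is real analytic in $\lambda$ and*
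$$|\mathbb M(\lambda)-(I-\mu Q)\mathbb M_0|\le2\varepsilon.\tag{7.2}$$

*Proof.* We first solve (5.2) for $\theta\in[1,2]$. By Lemma 4.4 and the Riesz theorem,
$$\mathfrak B^\theta(u,z)-\mathfrak B^1(u,z)=\overline{(\mathcal Rz,u)},$$
where $\mathcal R:\mathcal W\to L^2_*$ is affine in $\lambda$ and has norm at most $C\delta$.

Let $z(g,\zeta)$ be the solution given by Proposition 5.1 for $\theta=1$. For small $\delta$, the equation
$$g'+\mathcal Rz(g',\zeta)=g$$
is solved by a Neumann series. Then $z(g',\zeta)$ solves (5.2) for $\mathfrak B^\theta$, analytically in $\lambda$. If $g=0$, then $\|g'\|_{L^2_*}\le C\delta|\zeta|$. Hence, for small $\delta$,
$$|\kappa^*-\mathbb M_0(I-\mu Q)\zeta|\le2\varepsilon|\zeta| .$$

For every $\theta\in[0,2]$, we may now take $\psi=z$ in (7.1). This gives
$$\kappa\cdot\zeta=\overline{(g,u)}+\kappa^*\cdot\xi(u).$$
The choice $\zeta=0$, $g=\langle x\rangle^{-5/2}u$ yields the bound on $\|u\|_w$. The choice $g=0$ yields the remaining assertions, with $\mathbb M(\lambda)$ the transpose of the map $\zeta\mapsto\kappa^*$. $\square$

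From now on the stroke is fixed, and constants may depend on it. Physically, $\mathbb M(\lambda)\xi$ is the constant force needed to tow the deforming body with mean velocity $\xi$, in the linearized theory.

Choose linearly independent $\psi_1,\psi_2,\ldots\in\mathcal C$ whose span is dense in $V\cap L^2$. We take each $\psi_j$ to be symmetric or antisymmetric, and $\hat\psi_i=e_i$ for $i\le3$. Let $\mathcal X_N$ be the space of real trigonometric polynomials of degree at most $N$ with coefficients in $\operatorname{span}\{\psi_1,\ldots,\psi_N\}$.

**Lemma 7.1.** *Let $\lambda\in\Lambda$ and $\theta\in[0,2]$. Suppose that $u\in\mathcal X_N\setminus\{0\}$ satisfies*
$$\mathfrak B^\theta(u,\psi)+\lambda\sigma\,\overline{\mathfrak m_t(u,\psi)}+\iota\lambda\,\overline{\mathfrak n_t(u,u,\psi)}=\kappa\cdot\xi(\psi)\quad\text{for all }\psi\in\mathcal X_N.\tag{7.3}$$
*Here $\sigma\ge0$, $\iota\in\{0,1\}$, $\kappa\in\mathbb R^3$, and at most one of these three is nonzero. Then, with $C$ independent of $N$,*
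$$\sigma\le C,\qquad|\kappa|^2+\sigma\,\overline{\|u\|_2^2}+\|u\|_{\mathcal X}^2\le C\|u\|_w^2+C\iota\|u\|_{\mathcal X}^3.\tag{7.4}$$

*Proof.* Let primes denote time derivatives. If $\kappa\ne0$, testing with $\psi_1,\psi_2,\psi_3$ gives $|\kappa|^2\le C\,\overline{\|\nabla u\|_2^2}$. Testing with $u$ gives
$$\overline{\mathfrak a_t(u,u)}+\lambda\sigma\,\overline{\mathfrak m_t(u,u)}+\tfrac\lambda2\,\overline{\mathfrak b_t'(u,u)}=\kappa\cdot\xi(u).\tag{7.5}$$
Thus $\overline{\|\nabla u\|_2^2}+\sigma\,\overline{\|u\|_2^2}\le C\|u\|_w^2$. In particular, $\sigma\le C$.

Next test with $u'$ and with $-u''$, which belong to $\mathcal X_N$ and have zero average. After integration by parts in time, the following two expressions have zero average:
$$\lambda\mathfrak m_t(u',u')+\lambda\mathfrak b_t'(u,u')-\tfrac12\mathfrak a_t'(u,u)-\tfrac{\lambda\sigma}2\mathfrak b_t'(u,u)+\iota\lambda\mathfrak n_t(u,u,u'),$$
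$$
\begin{aligned}
&\mathfrak a_t(u',u')+\mathfrak a_t'(u,u')+\tfrac{3\lambda}2\mathfrak b_t'(u',u')+\lambda\mathfrak b_t''(u,u')+\lambda\sigma\big(\mathfrak m_t(u',u')+\mathfrak b_t'(u,u')\big)\\
&\qquad+\iota\lambda\big(\mathfrak n_t'(u,u,u')+\mathfrak n_t(u',u,u')+\mathfrak n_t(u,u',u')\big).
\end{aligned}
$$
By (4.5) and $\sup_t\|\nabla u\|_2\le C\|u\|_{\mathcal X}$, the average of each trilinear term is at most $C\|u\|_{\mathcal X}^3$. The first identity then bounds $\overline{\|u'\|_2^2}$, and the second bounds $\overline{\|\nabla u'\|_2^2}$, as stated in (7.4). $\square$

We shall repeatedly use the following consequence. A sequence bounded in $\mathcal X$ has a subsequence that converges weakly in $\mathcal X$ and strongly in $\|\cdot\|_w$. This suffices to pass to the limit $N\to\infty$ in (7.3), including the trilinear term, because $\psi+K\psi^\circ=O(\langle x\rangle^{-3})$ for $\psi\in\mathcal C$. When the limit equation has the form (7.1), it extends by density to all $\psi\in\mathcal W$.

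Let $D_N(\lambda)$ be the determinant of the bilinear form $\mathfrak B$ on $\mathcal X_N$. Let $D_N^-(\lambda)$ be its determinant on the antisymmetric subspace. Their signs do not depend on the basis.

**Lemma 7.2.** *The matrix $\mathbb M(\lambda)$ commutes with $P$. If $\mathbb M_{33}(\lambda)\neq0$, then $D_N(\lambda)$ and $D_N^-(\lambda)$ have the sign of $\mathbb M_{33}(\lambda)$ for all large $N$.*

*Proof.* We claim that, for large $N$, solutions of (7.3) with $\sigma=\iota=0$ satisfy $\|u\|_w\le C|\xi(u)|$, uniformly in $\theta$. Otherwise, Lemma 7.1 and a passage to the limit would produce a solution of (7.1) with $\|u\|_w=1$ and $\xi(u)=0$. This contradicts Proposition 7.1.

Hence $\mathfrak B^\theta$ is nondegenerate on $\mathcal X_N^0=\{u\in\mathcal X_N:\xi(u)=0\}$, for every $\theta\in[0,2]$. By mirror invariance, it is also nondegenerate on the symmetric and antisymmetric parts of $\mathcal X_N^0$. For $\theta=0$ these determinants are positive, since $\mathfrak B^0(u,u)=\overline{\|\nabla u\|_2^2}$. By continuity, they are positive for $\theta=2$.

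For $\theta=2$, each prescribed value of $\xi(u)$ thus determines a unique solution of (7.3) with $\sigma=\iota=0$. Write $\kappa=\mathbb M_N\xi(u)$. The matrix $\mathbb M_N$ is the Schur complement of the block $\mathcal X_N^0$, and it commutes with $P$. Therefore
$$\operatorname{sign}D_N=\operatorname{sign}\det\mathbb M_N,\qquad\operatorname{sign}D_N^-=\operatorname{sign}(\mathbb M_N)_{33}.$$
The claim, Lemma 7.1 and Proposition 7.1 give $\mathbb M_N\to\mathbb M(\lambda)$. In particular, $\mathbb M(\lambda)$ commutes with $P$. By (7.2) and the choice of $\varepsilon$, its upper left block has positive determinant. The conclusion follows. $\square$

## 8. The Onset of Self-Propulsion

We can now state and prove the main result.

**Theorem 8.1.** *Let $\Omega$ and $\varrho$ be as in Section 2. For every $\ell\in\mathbb N$ and $\delta>0$, there are a symmetric reciprocal stroke $\chi$, with*
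$$\sup_t\|\chi(\cdot,t)-\mathrm{id}\|_{C^\ell(\overline\Omega)}<\delta,$$
*and numbers $0<\lambda_0\le\lambda_*<\lambda_1$ and $c_0>0$, with the following properties.*

*(a) For every $\lambda>0$, problem (2.1) has a smooth symmetric solution $v=v_0$, $\xi=0$, with $v_0$ independent of $\lambda$.*

*(b) If $\lambda<\lambda_0$, this is the only solution satisfying the energy inequality (4.3).*

*(c) If $\lambda_*<\lambda\le\lambda_1$, the linearization of (2.1) about this solution has a solution $e^{\sigma t}U(x,t)$ with $\sigma>0$. The field $U$ is nonzero, periodic, antisymmetric and of finite energy.*

*(d) For every $c$ with $0<|c|<c_0$, there are $\lambda_c>0$ and a solution $(v_c,\xi_c)$ of (2.1) at $\lambda=\lambda_c$, satisfying (4.3), such that*
$$\bar\xi_c\cdot e_3=c .$$
*Moreover, $\lambda_{-c}=\lambda_c$, and as $c\to0$,*
$$\lambda_c\to\lambda_*,\qquad\bar\xi_c=c\,e_3+o(c),\qquad\sup_t\|\nabla(v_c-v_0)\|_2=O(|c|).$$

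*Proof.* We may assume that $\ell\ge3$ and that $\delta$ is small, and we take the stroke of Section 7. Parts (a) and (b) are Lemmas 4.1 and 4.2, after decreasing $\lambda_0$ if necessary.

By (7.2), the analytic function $\mathbb M_{33}$ is positive at the left endpoint of $\Lambda$ and negative at the right endpoint. Hence there is an interval $\Lambda'=[\lambda_-,\lambda_1]\subset\Lambda$, with an interior point $\lambda_*$, such that
$$\mathbb M_{33}>0\ \text{ on }[\lambda_-,\lambda_*),\qquad\mathbb M_{33}<0\ \text{ on }(\lambda_*,\lambda_1].$$
The matrix $\mathbb M$ commutes with $P$, and its upper left block is invertible. Proposition 7.1 therefore implies the following statement.

> **(K)** If $\lambda\in\Lambda'$ and $u\in\mathcal X\setminus\{0\}$ satisfies $\mathfrak B(u,\psi)=0$ for all $\psi\in\mathcal W$, then $\lambda=\lambda_*$ and $\xi(u)$ is a nonzero multiple of $e_3$.

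*Proof of (c).* Fix $\lambda\in(\lambda_*,\lambda_1]$. Consider the determinant of $\mathfrak B+\lambda\sigma\,\overline{\mathfrak m_t}$ on the antisymmetric part of $\mathcal X_N$. For large $N$, it is negative at $\sigma=0$ by Lemma 7.2, and it is positive for large $\sigma$. It therefore vanishes at some $\sigma_N>0$.

Let $u_N$ be a corresponding null vector, with $\|u_N\|_w=1$. By mirror invariance, it satisfies (7.3) with $\theta=2$ and $\iota=\kappa=0$. By Lemma 7.1, a subsequence of $(u_N,\sigma_N)$ converges to a solution $(u,\sigma)$ of the limit equation, with $\|u\|_w=1$ and $\sigma\ge0$.

Statement (K) excludes $\sigma=0$. Then (7.4) gives $u\in L^2(\mathbb T\times\mathbb R^3)$. The computation in Lemma 4.3 shows that $e^{\sigma t}\tilde u$ solves the linearization of (4.2).

*Proof of (d).* Identify $\mathcal X_N$ with its dual by means of a basis, and define
$$\mathcal F_N(u,\lambda)=\mathfrak B(u,\cdot)+\lambda\,\overline{\mathfrak n_t(u,u,\cdot)}.$$
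We claim that there are $\rho_0$, $C_0$ and $N_0$ with the following property. If $N\ge N_0$, $\lambda\in\Lambda'$, $\mathcal F_N(u,\lambda)=0$ and $0<\|u\|_{\mathcal X}\le\rho_0$, then
$$\lambda\notin\{\lambda_-,\lambda_1\},\qquad\|u\|_{\mathcal X}<C_0|\xi_3(u)|.\tag{8.1}$$

Suppose not. Then there is a sequence of nonzero zeros, with $N\to\infty$ and $\|u\|_{\mathcal X}\to0$, along which either $\lambda$ is an endpoint or $\xi_3(u)/\|u\|_{\mathcal X}\to0$. By (7.4), the fields $u/\|u\|_{\mathcal X}$ are bounded away from zero in $\|\cdot\|_w$. A subsequence therefore converges to a nonzero solution of the linear equation. Either alternative contradicts (K), and the claim follows.

Let $c_0=\rho_0/C_0$ and $0<c<c_0$. Consider the bounded open set
$$\mathcal O_N=\{u\in\mathcal X_N:\ \|u\|_{\mathcal X}<C_0c,\ \ |\xi_3(u)|<c\}.$$
At $\lambda=\lambda_-$ and at $\lambda=\lambda_1$, the only zero of $\mathcal F_N$ in $\overline{\mathcal O_N}$ is $u=0$, by (8.1). Its index is the sign of $D_N(\lambda)$. By Lemma 7.2, for large $N$,
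$$\deg(\mathcal F_N(\cdot,\lambda_-),\mathcal O_N,0)=1,\qquad\deg(\mathcal F_N(\cdot,\lambda_1),\mathcal O_N,0)=-1 .$$
By homotopy invariance of the Brouwer degree, there is a zero $u_N\in\partial\mathcal O_N$ for some $\lambda_N\in\Lambda'$. The second inequality in (8.1) gives $\|u_N\|_{\mathcal X}<C_0c$, so $|\xi_3(u_N)|=c$. Replacing $u_N$ by its mirror image if necessary, we may assume that $\xi_3(u_N)=c$.

Let $N\to\infty$ along a subsequence. We obtain $\lambda_c\in\Lambda'$ and a solution $u_c\in\mathcal X$ of (4.6), with
$$\xi_3(u_c)=c,\qquad\|u_c\|_{\mathcal X}\le C_0c .$$
By Lemma 4.3, $v_c=v_0+\tilde u_c$ and $\xi_c=\hat u_c$ solve (2.1). Since
$$\tfrac12\mathfrak b_t'(u,u)=\int_{\mathcal E(t)}(\tilde u^\circ\cdot\nabla v_0)\cdot\tilde u,$$
inequality (4.3) follows from (7.5) by weak lower semicontinuity. The mirror image of this solution serves for $-c$.

Finally, the fields $u_c/c$ are bounded in $\mathcal X$. Every limit point $(u,\lambda)$ of $(u_c/c,\lambda_c)$, as $c\to0$, solves the linear equation and has $\xi_3(u)=1$. By (K), $\lambda=\lambda_*$ and $\xi(u)=e_3$. This gives the stated asymptotics. $\square$

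**Remark 8.1.** For a symmetric stroke, the third component of the thrust of [14] vanishes by symmetry. Part (d) shows that a nonzero thrust in a given direction is not necessary for propulsion in that direction, once one leaves the perturbative regime. There is no conflict with [14], where the admissible amplitude depends on the frequency and on the profile of the stroke. The stroke generated by (6.1) is small, but it contains very high harmonics.

**Remark 8.2.** The theorem establishes the Childress–Dudley transition for a constructed stroke of an arbitrary symmetric body. It does not treat the rigid heaving wing of [25, 1]. It also leaves open whether the bifurcation is supercritical, whether the swimming solutions are stable, and whether one can take $\lambda_0=\lambda_*$.
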